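\documentclass[runningheads]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{stmaryrd}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eval}[1]{\llbracket #1 \rrbracket}
\newcommand{\BA}{\mathbf{BA}_p}
\newcommand{\EBA}{\Sigma_1\text{-}\mathbf{BA}_p}

\begin{document}

\title{On the Inexpressiveness of Existential B\"uchi Arithmetic:
  A Proof by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{On the Inexpressiveness of Existential B\"uchi Arithmetic}
\institute{}
\maketitle

\begin{abstract}
  We give a short and elementary proof of the theorem of Haase and
  R\'o\.zycki that, in every base, the regular language $\{01,10\}^*$
  encodes a set of numbers with no existential definition in B\"uchi
  arithmetic. The proof takes a weighted average of two solutions
  supplied by the pigeonhole principle. We also recover their growth
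  dichotomy for existentially definable sets by the same method.
\end{abstract}

\section{Introduction}

This paper concerns the limits of existential quantification in
\emph{B\"uchi arithmetic}. For a base $p\ge 2$, not necessarily prime,
this is the first-order theory of $\langle \N,0,1,+,V_p\rangle$, in
which $V_p(a,b)$ says that $a$ is a power of $p$, that $a \mid b$, and
that $pa \nmid b$. By the B\"uchi--Bruy\`ere
theorem~\cite{B60,B85,BHMV94}, its definable sets are those whose
base-$p$ expansions form a regular language. Haase and
R\'o\.zycki~\cite{HR21} proved that existential formulas do not define
all of these sets: the language $\{01,10\}^*$ is a counterexample in
every base. Our aim is a simpler proof of this result.

We know of two earlier routes to it, and both begin with a structure
theorem for all existentially definable sets. Haase and R\'o\.zycki
show that the number of $n$-digit elements of such a set is either
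polynomially bounded or of order $p^n$ infinitely often. To do so,
they describe the cycles of the automata of Wolper and
Boigelot~\cite{WB00} by semi-linear sets, count them with a theorem of
Woods~\cite{Woods14} on quasi-polynomials and parametric Presburger
arithmetic, and then decompose accepting runs into cycles and simple
paths. Starchak~\cite{Sta24} later used quantifier elimination to
obtain a complete description of the existentially definable subsets
of $\N$ by regular expressions of a special form, which also yields
the separation.\footnote{This summary of~\cite{Sta24} is from memory.
  No proof below depends on it.}

Our approach needs no structure theorem. It rests on the observation
that if two solutions $\vec z$ and $\vec z'$ of a conjunction of
atomic formulas use the same powers of $p$ and are congruent modulo
$p+1$, then
\[
  \frac{\vec z + p\cdot \vec z'}{p+1}
\]
is a solution too. Among exponentially many numbers with $O(n)$
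digits, some two have witnesses that match in this way. On the other
hand, a comparison of digits shows that this weighted average of two
distinct numbers encoded by $\{01,10\}^n$ is never encoded by
$\{01,10\}^*$. Section~\ref{sec:main} contains the complete argument.
The only result that it quotes is the B\"uchi--Bruy\`ere theorem, on
which the original proof relies as well. Section~\ref{sec:growth},
which is not needed for the separation, shows that the growth
dichotomy can be derived from the same observation.

The separating language, the normal form for existential formulas and
the idea of comparing polynomial with exponential growth all come
from~\cite{HR21}. Bounding witnesses by removing cycles from a run is
standard, and Kovalyov~\cite{Kov24} bases an axiomatization of B\"uchi
arithmetic on bounds for witnesses. The comparison of digits adapts
the classical argument that the numbers with ternary digits $0$ and
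$1$ contain no three-term arithmetic progression, see~\cite{ET36}. Our
contribution is the averaging step and its use in place of the
structure theorems.

\section{Preliminaries}

Fix a base $p\ge 2$ and put $\Sigma_p := \{0,\ldots,p-1\}$. We write
$z_i$ for the $i$-th entry of a vector $\vec z$. Congruences between
vectors are meant entry by entry.

\paragraph{Arithmetic theories.}
Following~\cite{HR21}, we write $\BA$ for the class of subsets of $\N$
that are definable in $\langle \N,0,1,+,V_p\rangle$, and $\EBA$ for
the class of those definable by an existential formula. By a
\emph{system} we mean a conjunction
\[
  S\colon\quad \mathbf{A}\cdot\vec x = \vec c \;\wedge
  \bigwedge_{(i,j)\in I} V_p(x_i,x_j)
\]
in unknowns $\vec x=(x_1,\ldots,x_d)$ ranging over $\N$, where
$\mathbf{A}$ and $\vec c$ have integer entries and $I\subseteq
\{1,\ldots,d\}^2$. We call $x_i$ a \emph{power unknown} if $(i,j)\in
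I$ for some $j$. In any solution, the value of such an unknown is a
power of $p$. A solution $\vec z\in\N^d$ of $S$ is a \emph{witness}
for its first entry $z_1$.

Every $M\in\EBA$ has a \emph{normal form}: there are systems
$S_1,\ldots,S_r$ in the same unknowns such that $M$ is the set of
numbers that have a witness in at least one of them. To obtain it,
name the arguments of $V_p$ by fresh unknowns, push negations down to
the atoms, and remove them using
\begin{align*}
  \neg V_p(x,y) &\iff y=0 \,\vee\,
     \exists z\colon (V_p(z,y)\wedge z\neq x),\\
  t\neq t' &\iff \exists z\colon (t=t'+z+1 \,\vee\, t'=t+z+1).
\end{align*}
Then move the quantifiers to the front and pass to disjunctive normal
form.

\paragraph{Automata.}
A word $w=\vec u_{n-1}\cdots\vec u_0$ over the alphabet $\Sigma_p^d$
encodes the vector $\eval{w}_p := \sum_{i<n} p^i\cdot \vec u_i$, with
leading zeros allowed. For a language $L$, let $\eval{L}_p :=
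\{\eval{w}_p : w\in L\}$.

\begin{proposition}[B\"uchi--Bruy\`ere, see~\cite{BHMV94}]\label{prop:bb}
  If $L\subseteq(\Sigma_p^d)^*$ is regular, then $\eval{L}_p$ is
  definable in $\langle \N,0,1,+,V_p\rangle$. Conversely, if
  $R\subseteq\N^d$ is definable in this structure, then $\{w :
  \eval{w}_p\in R\}$ is accepted by a deterministic finite automaton
  (DFA).
\end{proposition}

\section{A regular language with no existential definition}
\label{sec:main}

In this section we prove the main theorem of~\cite{HR21}.

\begin{theorem}[Haase and R\'o\.zycki]\label{thm:main}
  Let $L=\{01,10\}^*$. Then $\eval{L}_p\in\BA\setminus\EBA$ for every
  $p\ge 2$. In particular, $\EBA\neq\BA$.
\end{theorem}

We start with the averaging step.

\begin{lemma}\label{lem:average}
  Let $\vec z$ and $\vec z'$ be solutions of a system $S$ that agree
  on all power unknowns and are congruent modulo $p+1$. Then $\vec y
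  := (\vec z+p\cdot\vec z')/(p+1)$ is a solution of $S$.
\end{lemma}
\begin{proof}
  Write $\vec z'=\vec z+(p+1)\cdot\vec h$ with $\vec h\in\Z^d$, so
  that $\vec y=\vec z+p\cdot\vec h$. This is an integer point on the
  segment from $\vec z$ to $\vec z'$, hence $\vec y\in\N^d$ and
  $\mathbf{A}\cdot\vec y=\vec c$.

  Let $(i,j)\in I$ and $a:=z_i=z_i'=y_i$. Then $a$ divides
  $z_j'-z_j=(p+1)h_j$. Being a power of $p$, it is coprime to $p+1$,
  so $a\mid h_j$ and $y_j\equiv z_j \pmod{pa}$. Thus $y_j$, like
  $z_j$, is divisible by $a$ but not by $pa$, and $V_p(y_i,y_j)$
  holds.\qed
\end{proof}

Next, witnesses can be chosen short, which leaves few possible values
for the power unknowns.

\begin{lemma}\label{lem:short}
  For every system $S$ there is $s\ge 1$ such that, for all $n$, every
  $x<p^n$ with a witness in $S$ has one whose entries are all less
  than $p^{n+s}$.
\end{lemma}
\begin{proof}
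  By Proposition~\ref{prop:bb}, some DFA accepts the encodings of the
  solutions of $S$. Let $s$ be its number of states. Encode a witness
  for $x$ as $uv$ with $|v|=n$. As $x<p^n$, every letter of $u$ has
  first entry $0$. Removing cycles from the run on $u$ leaves a word
  $u'$ of length less than $s$ that reaches the same state and
  consists of letters of $u$. So $\eval{u'v}_p$ is a witness for $x$
  of the required size.\qed
\end{proof}

Finally, we check that $\eval{L}_p$ avoids weighted averages. For
$n\ge 1$, let $M_n:=\eval{\{01,10\}^n}_p$. The blocks $01$ and $10$
have the values $1$ and $p$, so $M_n$ consists of the $2^n$ numbers
\begin{equation}\label{eqn:digits}
  \sum_{i<n}\bigl(1+(p-1)\,\alpha_i\bigr)\cdot p^{2i},
  \qquad \alpha_0,\ldots,\alpha_{n-1}\in\{0,1\}.
\end{equation}
These are exactly the elements of $\eval{L}_p$ in the interval
$[p^{2n-2},p^{2n})$.

\begin{lemma}\label{lem:avoid}
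  If $x,x'\in M_n$ and $y:=(x+px')/(p+1)\in\eval{L}_p$, then $x=x'$.
\end{lemma}
\begin{proof}
  Since $y$ lies between $x$ and $x'$, it belongs to $M_n$. Write $x$,
  $x'$ and $y$ in the form~\eqref{eqn:digits} with bits $\alpha_i$,
  $\alpha_i'$ and $\beta_i$. Cancelling the constant terms in
  $x+px'=(p+1)y$ and dividing by $p-1$ gives
  \[
    \sum_{i<n}(\alpha_i+p\,\alpha_i')\cdot p^{2i}
    =\sum_{i<n}(p+1)\,\beta_i\cdot p^{2i}.
  \]
  As $p+1<p^2$, both sides are expansions in base $p^2$. Hence
  $\alpha_i+p\,\alpha_i'\in\{0,p+1\}$ for all $i$, which forces
  $\alpha_i=\alpha_i'$.\qed
\end{proof}

We can now prove Theorem~\ref{thm:main}. Since $L$ is regular,
Proposition~\ref{prop:bb} gives $\eval{L}_p\in\BA$. Suppose that
$\eval{L}_p\in\EBA$. Take a normal form $S_1,\ldots,S_r$ in $d$
unknowns, and let $s$ be the largest of the constants that
Lemma~\ref{lem:short} provides for these systems. For each $x\in M_n$,
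choose a system and a witness $\vec z$ for $x$ in it with all entries
less than $p^{2n+s}$. Let the \emph{colour} of $x$ consist of
\begin{itemize}
\item the chosen system,
\item the residue of $\vec z$ modulo $p+1$, and
\item the values of the power unknowns in $\vec z$.
\end{itemize}
There are $2n+s$ powers of $p$ below $p^{2n+s}$, so the number of
colours is at most
\[
  r\cdot(p+1)^d\cdot(2n+s)^d .
\]
For large $n$ this is less than $2^n=\#M_n$, and two distinct $x,x'\in
M_n$ have the same colour. By Lemma~\ref{lem:average}, the number
$(x+px')/(p+1)$ has a witness in their common system, and hence lies
in $\eval{L}_p$. This contradicts Lemma~\ref{lem:avoid}, and
Theorem~\ref{thm:main} is proved.\qed

\section{Averaging also yields the growth dichotomy}\label{sec:growth}

For $M\subseteq\N$ and $n\ge 1$, let
$d_M(n):=\#(M\cap[p^{n-1},p^n))$. The proof above bypasses the
dichotomy from which Theorem~\ref{thm:main} is deduced
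in~\cite{HR21}. As that dichotomy is of independent interest, we show
that it follows from using larger moduli in place of $p+1$.

\begin{theorem}[Haase and R\'o\.zycki]\label{thm:growth}
  For every $M\in\EBA$ there is $c>0$ such that
  \begin{enumerate}[(i)]
  \item $d_M(n)=O(n^c)$; or
  \item $d_M(n)\ge c\cdot p^n$ for infinitely many $n$.
  \end{enumerate}
\end{theorem}

The last two of the three steps below are versions of known facts.
Long arithmetic progressions cannot avoid a block of digits,
cf.~\cite{WW18}, and a regular language that has every word as a
factor cannot have density zero, cf.~\cite[Thm.~10]{Sin20}. We include
their proofs.

\begin{proof}
  Assume that (i) fails. Take a normal form of $M$, with $r$, $d$ and
  $s$ as in Section~\ref{sec:main}.

  First, $M$ contains arbitrarily long arithmetic progressions. Given
  $k\ge 1$, let $q:=pk+1$. Colour $M\cap[0,p^n)$ as before, using
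  witnesses with entries less than $p^{n+s}$ and residues modulo $q$.
  There are at most $r\cdot q^d\cdot(n+s)^d$ colours, which is less
  than $d_M(n)$ for some $n$. Hence one of the systems has solutions
  $\vec z$ and $\vec z+q\cdot\vec h$ that agree on the power unknowns,
  with $\vec h\in\Z^d$ and $h_1>0$. For $t=0,\ldots,k$, the integer
  point $\vec z+tp\cdot\vec h$ lies on the segment between them.
  Moreover, $z_i\mid h_j$ for all $(i,j)\in I$, because $q$ is coprime
  to $p$. As in Lemma~\ref{lem:average}, each of these points is
  therefore a solution. Their first entries form a progression
  $y_0<\cdots<y_k$ in $M$.

  Second, let $K$ be the language of the expansions, without leading
  zeros, of the positive elements of $M$. We claim that, for every
  $\ell\ge 1$, each $w\in\Sigma_p^\ell$ is a factor of a word in $K$.
  Take a progression as above with $k=2p^{\ell+1}$, let $\delta$ be
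  its difference, and choose $m\ge 0$ with $\delta\le p^m<p\delta$.
  The numbers $\lfloor y_t/p^m\rfloor$ grow by at most one in each
  step, and by at least $\lfloor k\delta/p^m\rfloor\ge 2p^\ell$ in
  total. So they include $p^\ell$ consecutive integers that are all at
  least $p^\ell$. The expansion of one of these ends in $w$, and it is
  a prefix of the expansion of the corresponding $y_t$.

  Third, $K$ is regular by Proposition~\ref{prop:bb}. Take a DFA for
  $K$, say with $e$ states. For each $w\in\Sigma_p^\ell$ choose $u$
  and $v$ with $uwv\in K$. After removing cycles, we may assume that
  $|u|,|v|<e$. Since $uwv$ and $|u|$ determine $w$, the language $K$
  has at least $p^\ell/e$ words with length in $[\ell,\ell+2e)$. For
  some $n$ in this range, then,
  \[
    d_M(n)\;\ge\;\frac{p^\ell}{2e^2}\;\ge\;
    \frac{p^n}{2e^2\cdot p^{2e}}\,.
  \]
  As $\ell$ was arbitrary, (ii) holds.\qed
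\end{proof}

\section{Conclusion}

We have reduced the separation of existential from full B\"uchi
arithmetic to one application of the pigeonhole principle. The weights
$1/(p+1)$ and $p/(p+1)$ serve two purposes. They are positive and sum
to one, which preserves non-negativity and linear equations. The
second of them also has a numerator divisible by $p$ and a denominator
coprime to $p$, which preserves the constraints $V_p$.

The method gives only a necessary condition for existential
definability. It does not replace the characterization
in~\cite{Sta24}, and it does not address the question, raised
in~\cite{HR21}, of deciding whether a given set in $\BA$ belongs to
$\EBA$.

\end{document}
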